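\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\An}{\mathrm{An}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Alg}{\mathrm{Alg}}
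\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\ing}{\mathrm{in}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\uple}{\mathrm{uple}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title[Factorization Systems on Higher Categories]{Factorization Systems on Higher Categories: Classification and Unicity of Postnikov Towers}
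\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ways of factoring functors of higher categories that are compatible with restriction to subcategories. For coinductively complete $(\infty,\infty)$-categories, the only non-trivial ones are the stages of the Postnikov tower. For $(\infty,n)$-categories, all others arise by applying a factorization system on spaces to the $n$-morphisms. For sheaves of $(\infty,n)$-categories on an $\infty$-topos, the modalities correspond to chains of $n$ Grothendieck topologies followed by a modality on the $\infty$-topos. We also solve the problem for $n$-uple $\infty$-categories, where most of the Postnikov tower disappears, and for $\infty$-categories equipped with a factorization system, where only the trivial solutions remain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

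A factorization system provides a notion of image: each morphism is, in a unique way, an \textit{egressive} morphism onto its image followed by an \textit{ingressive} one. One expects images to be compatible with restriction. If $f\colon X\to Y$ is restricted over a subobject $Y'\subseteq Y$, the image of the restriction should be the part of the image of $f$ that lies over $Y'$.

\begin{introdefinition}[Definition \ref{HereditaryDefn}]
A factorization system is \textit{hereditary} if its egressive morphisms are stable under base-change along monomorphisms. It is a \textit{modality} if they are stable under all base-changes.
\end{introdefinition}

On the $\infty$-category of spaces, every factorization system but one is hereditary, and the modalities alone form a proper class. They include the Postnikov truncations, the plus construction and all nullifications \cite{Far}. Modalities have become a basic tool in $\infty$-topos theory and homotopy type theory (see e.g. \cite{ABFJ20}, \cite{ABFJ22}, \cite{RSS}).

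For higher categories, one family is in constant use. The \textit{Postnikov system} $P_k$, for $k\ge-1$, has as egressive morphisms the functors that are surjective on morphisms of dimension $\le k$, relative to their boundaries. Thus $P_{-1}$ is trivial, $P_0$ is (essentially surjective, fully faithful) and $P_1$ is (essentially surjective and full, faithful). These systems are discussed informally by Baez--Shulman \cite{BS} and were constructed by Liu--Mazel-Gee--Reutter--Stroppel--Wedrich \cite[Theorem 5.3.7]{LMRSW} and Loubaton \cite{Lou}. They underlie the homotopy theory of $(\infty,\infty)$-categories developed by Gepner--Heine \cite{GHe} and Ozornova--Rovelli--Walde \cite{ORW}.

The question of this paper is which other notions of image exist for higher categories. Gei\ss{} \cite[Theorem 4.7]{Gei} classified the factorization systems on the total space of a fibration that are compatible with a given one on the base. For the fibration sending a flagged enriched $\infty$-category to its space of objects, constructions of this kind produce factorization systems $\Loc(\varphi)$ that apply a factorization system $\varphi$ to each Hom-object \cite[Appendix B]{LMRSW}. Our first result is a converse in which no compatibility with the fibration is assumed.

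\begin{introtheorem}[Theorem \ref{Enriched}]\label{EnrichedIntro}
Let $\cV$ be a non-trivial presentably monoidal $\infty$-category. A modality on $\Cat(\cV)$ in which not every functor is egressive is equal to $\Loc(\varphi)$ for a unique modality $\varphi$ on $\cV$ whose egressive morphisms are stable under tensor products, and every such $\varphi$ occurs. If the unit of $\cV$ is terminal, the same holds for hereditary factorization systems.
\end{introtheorem}

The proof attaches a free morphism, a \textit{whisker}, at either end of a Hom-object and then restricts to the two new objects. This isolates a single Hom-object using only a cobase-change and a restriction. Iterating the theorem gives our main result.

\begin{introtheorem}[Unicity of Postnikov Towers, Theorems \ref{Finite} and \ref{Infinite}]\label{MainIntro}
\leavevmode
\begin{enumerate}
\item The hereditary factorization systems on $(\infty,n)$-categories are $P_{-1},\dotsc,P_{n-2}$ and the systems $\Loc^n(\varphi)$, where $\varphi$ is a hereditary factorization system on spaces.
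\item The hereditary factorization systems on coinductively complete $(\infty,\infty)$-categories are the Postnikov systems $P_{-1},P_0,P_1,\dotsc$ and the trivial system in which only equivalences are egressive.
\end{enumerate}
\end{introtheorem}

Coinductive completeness is the analogue of hypercompleteness \cite{ORW}, \cite{GHe}. Without it, the egressive functors of any further hereditary system are surjective in all dimensions. So the many localizations of homotopy theory can act on a higher category only through its top dimension, and they are gone once there is no top dimension. For example, no hereditary factorization system on $(\infty,\infty)$-categories restricts to the fiberwise plus construction on spaces. Stability under arbitrary base-change is a consequence in (2), and accessibility is never assumed.

Over an $\infty$-topos, the Postnikov level may vary from place to place. The next theorem says that nothing else happens.

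\begin{introtheorem}[Theorem \ref{Sheaves}]\label{SheavesIntro}
Let $\cX$ be an $\infty$-topos. The modalities on the $\infty$-category of sheaves of $(\infty,n)$-categories on $\cX$ are in bijection with the chains
\[
J_0\subseteq J_1\subseteq\dotsb\subseteq J_{n-1}\subseteq\eg(\mu),
\]
where the $J_k$ are extended Grothendieck topologies on $\cX$ and $\eg(\mu)$ is the egressive class of a modality $\mu$ on $\cX$. A functor is egressive if and only if it is $J_k$-locally surjective on $k$-morphisms for each $k<n$ and $\mu$-egressive on $n$-morphisms, relative to their boundaries.
\end{introtheorem}

Finally, we treat the two kinds of structure studied in \cite{Gei} and \cite{Jur}. One might expect $n$-uple $\infty$-categories to have more notions of image than $(\infty,n)$-categories, since their cells have $2^n$ different shapes. In fact they have fewer, because completeness ties the directions together.

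\begin{introtheorem}[Theorems \ref{Uple} and \ref{FactTheorem}]\label{UpleIntro}
\leavevmode
\begin{enumerate}
\item For $n\ge2$, the hereditary factorization systems on $n$-uple $\infty$-categories are (all, equivalences), (essentially surjective, fully faithful) and one system $\Top(\varphi)$ for each factorization system $\varphi$ on spaces whose egressive maps are bijective on $\pi_0$. The latter applies $\varphi$ to the spaces of $n$-dimensional cells with fixed boundary.
\item The $\infty$-category of $\infty$-categories equipped with a factorization system has no hereditary factorization system besides the two trivial ones.
\end{enumerate}
\end{introtheorem}

The factorization systems on spaces, resp. the modalities on $\cX$, enter these results as a parameter, and we do not classify them. Nor do we classify non-hereditary systems such as (cofinal, right fibration).

\subsection*{Outline}
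Section \ref{HereditarySection} collects elementary facts and deals with spaces. Section \ref{EnrichedSection} introduces whiskers and proves Theorem \ref{EnrichedIntro}, from which Section \ref{PostnikovSection} deduces Theorem \ref{MainIntro}. The remaining sections are independent of each other. Theorem \ref{SheavesIntro} is proven in Section \ref{SheafSection}, and the two parts of Theorem \ref{UpleIntro} in Sections \ref{UpleSection} and \ref{FactSection}.

\subsection*{Conventions}
\begin{itemize}
\item From now on we omit `$\infty$-'. An $n$-category is an $(\infty,n)$-category, an $\omega$-category is an $(\infty,\infty)$-category and a topos is an $\infty$-topos.
\item Spaces are called \textit{anima} and form the category $\An$. The anima of objects of $X$ is $X^{\simeq}$.
\item A map of anima is \textit{$r$-connected} if its fibers have contractible $r$-truncation. Thus $(-1)$-connected means \textit{surjective}, i.e. surjective on $\pi_0$.
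\item The Hom-objects of $X$ are written $X(x,x')$, and a functor $f$ induces maps $f_{x,x'}$ on them. It has a property \textit{locally} if all $f_{x,x'}$ have it.
\end{itemize}

\section{Hereditary Factorization Systems}\label{HereditarySection}

In this section, we fix notation and determine the hereditary factorization systems on anima.

\begin{recollection}[{\cite[Section 5.2.8]{HTT}, \cite[Section 3.1]{ABFJ22}}]\label{Basics}
A factorization system $\varphi$ is a pair of equivalence-stable classes $\eg(\varphi)$ and $\ing(\varphi)$, the first left orthogonal to the second, such that every morphism has the form $me$ with $e\in\eg(\varphi)$ and $m\in\ing(\varphi)$. Each class is the orthogonal complement of the other. In particular,
\begin{equation}\label{TwoInclusions}
\eg(\varphi)\subseteq\eg(\psi)\ \text{ and }\ \ing(\varphi)\subseteq\ing(\psi)\quad\Longrightarrow\quad\varphi=\psi.
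\end{equation}
The class $\eg(\varphi)$ is stable under composition, retracts, cobase-change and colimits of arrows. It satisfies right cancellation: if $e$ and $ge$ are egressive, then so is $g$. Hence the codiagonal of an egressive morphism is egressive. Dual statements hold for $\ing(\varphi)$. Functor categories inherit a pointwise factorization system. We write $\sharp$ resp. $\flat$ for the \textit{trivial} system in which every morphism is egressive resp. ingressive.
\end{recollection}

\begin{definition}\label{HereditaryDefn}
A factorization system $\varphi$ on a category with pullbacks is \textit{hereditary} resp. a \textit{modality} if $\eg(\varphi)$ is stable under base-change along monomorphisms resp. along all morphisms.
\end{definition}

\begin{proposition}\label{Anima}
Let $\varphi$ be a factorization system on $\An$. Then:
\begin{enumerate}
\item The egressive maps are stable under finite products.
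\item The system $\varphi$ is hereditary if and only if $\varphi=\sharp$ or all egressive maps are surjective.
\item If $\varphi$ is hereditary, then either all egressive maps are bijective on $\pi_0$, or all ingressive maps are monomorphisms.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), note that $e\times\id_B$ is a $B$-indexed colimit of copies of $e$.

For (2), suppose that $\varphi$ is hereditary and an egressive map misses a component $C$. Then $\emptyset\to C$ is egressive, and so is its retract $\emptyset\to\ast$, which forces $\varphi=\sharp$. Conversely, the restriction of a surjective map $e$ over a non-empty union of components is a retract of $e$, by collapsing the complement to a point.

For (3), we may assume $\varphi\ne\sharp$. An egressive map that is not injective on $\pi_0$ has $S^0\to\ast$ as a retract, and the maps right orthogonal to the latter are the monomorphisms.
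\end{proof}

\begin{remark}
Exactly one factorization system on $\An$ is not hereditary. Indeed, such a system has $\ast\to S^0$ as a retract of an egressive map, so its ingressive maps are equivalences or have empty source. One non-invertible map with empty source is ingressive, hence all are, by retracts and base-change. These maps do form the ingressive class of a factorization system.

On the other hand, there is a proper class of modalities on $\An$. For simple groups $G,H$ with $|H|<|G|$, the anima $BH$ is $BG$-null and not $BH$-null, so the two fiberwise nullifications differ.
\end{remark}

\section{Enriched Categories and Whiskers}\label{EnrichedSection}

In this section, we prove Theorem \ref{EnrichedIntro}. Let $\cW$ be a presentably monoidal category whose unit $\one$ is not initial. Let $\cV\subseteq\cW$ be a full subcategory that contains $\one$ and the initial object $\emptyset$ and is closed under tensor products and pullbacks. The main case is $\cV=\cW$.

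\begin{recollection}[\cite{GH}]
The \textit{flagged} $\cV$-categories with anima of objects $O$ are the algebras in $\cV$ over a non-symmetric operad. They form a category $\Alg_O(\cV)$, and these categories are the fibers of a cartesian fibration over $\An$ whose cartesian morphisms are the fully faithful functors. The category $\Cat(\cV)$ of (complete) $\cV$-categories is reflective in the total category. The unit $X\to\widehat X$ is fully faithful and essentially surjective, and such functors between complete objects are equivalences. Pullbacks are computed on anima of objects and on Hom-objects.

Moreover, $\Alg_O(\cW)$ is the category of associative algebras in $\Fun(O\times O,\cW)$ for the product $(G\otimes H)(x,z)=\colim_{y\in O}G(x,y)\otimes H(y,z)$; see \cite{Hin}, \cite{Hau22}.
\end{recollection}

\begin{notation}
Let $\II$ be the free $\cV$-category on one object. The \textit{suspension} $SA$ of $A\in\cV$ is the $\cV$-category with objects $0,1$, both with endomorphism object $\one$, and with $SA(0,1)=A$ and $SA(1,0)=\emptyset$. Functors $SA\to X$ extending a given pair of objects $(x,x')\colon S\emptyset=\II\sqcup\II\to X$ correspond to maps $A\to X(x,x')$. The anima $(SA)^{\simeq}$ does not depend on $A$, so $S$ preserves pullbacks and monomorphisms.
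\end{notation}

The following computation concerns a simple pushout along a fully faithful functor. For general pushouts of this kind in $\Cat$, see \cite{HRS}.

\begin{lemma}\label{Whisker}
Let $X\in\Cat(\cW)$ and $P,Q\in\cW$, and let $p\colon I\to X^{\simeq}$ and $q\colon J\to X^{\simeq}$ be maps of anima. Let $X^w$ be obtained from $X$ by freely adjoining objects $a,b$ and families of maps $P\to X^w(a,pi)$ and $Q\to X^w(qj,b)$ indexed by $I$ and $J$. Then neither $a$ nor $b$ is equivalent to an object of $X$, and the full subcategory of $X^w$ on $a,b$ is naturally equivalent to
\[
S\Big(\colim_{(i,j)\in I\times J}P\otimes X(pi,qj)\otimes Q\Big).
\]
\end{lemma}
\begin{proof}
Put $O=\{a\}\sqcup X^{\simeq}\sqcup\{b\}$, and let $R\in\Alg_O(\cW)$ be $X$ together with two free objects. Let $G\colon O\times O\to\cW$ be the left Kan extension $p_!P$ on $\{a\}\times X^{\simeq}$, the left Kan extension $q_!Q$ on $X^{\simeq}\times\{b\}$, and $\emptyset$ elsewhere. Then $X^w$ is the completion of the coproduct of $R$ with the free algebra on $G$. This coproduct is the free algebra in $R$-bimodules on $R\otimes G\otimes R$. By \cite[3.4.1.7, 4.1.1.18]{HA}, its underlying object is
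\[
\bigsqcup_{m\ge0}R\otimes(G\otimes R)^{\otimes m}.
\]
At $(a,a)$ and $(b,b)$ only $m=0$ contributes, giving $\one$. At $(a,b)$ only $m=2$ contributes, giving the stated colimit. At $(z,a)$ for $z\ne a$ and at $(b,z)$ for $z\ne b$, the value is $\emptyset$. An equivalence of $a$ or $b$ with another object would therefore make $\one$ a retract of $\emptyset$, which is impossible.
\end{proof}

\begin{corollary}\label{WhiskerCor}
Let $\cE$ be a class of morphisms in $\Cat(\cV)$ that is stable under cobase-change and under base-change along fully faithful functors. If $f\colon X\to Y$ lies in $\cE$, then so does $S(P\otimes f_{x,x'}\otimes Q)$ for all $x,x'\in X$ and $P,Q\in\cV$.
\end{corollary}
\begin{proof}
Take $I=J=\ast$ and attach whiskers at $x,x'$ resp. $fx,fx'$. The formula in the preceding proof shows that $X^w$ and $Y^w$ have their Hom-objects in $\cV$. By the universal properties, $X^w\to Y^w$ is a cobase-change of $f$. Its base-change along the full subcategory on $a,b$ is the functor in question.
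\end{proof}

Call a factorization system on $\cV$ \textit{monoidal} if its egressive morphisms are stable under tensoring with objects on either side. The next construction is that of \cite[Appendix B]{LMRSW}. We include a proof, since we need it without any smallness hypothesis.

\begin{proposition}\label{LocExists}
Let $\varphi$ be a monoidal factorization system on $\cV$. Then there is a factorization system $\Loc(\varphi)$ on $\Cat(\cV)$ whose egressive functors are the essentially surjective, locally egressive ones and whose ingressive functors are the locally ingressive ones.
\end{proposition}
\begin{proof}
The ingressive morphisms form a reflective subcategory of $\Ar(\cV)$, the unit at $f=me$ being $(e,\id)\colon f\to m$. Any square of the form $(e',\id)$ with $e'$ egressive is inverted by the reflection. Since $\varphi$ is monoidal, the reflection is therefore compatible with the pointwise tensor product. It induces a reflection on $\Alg_O(\Ar(\cV))\simeq\Ar(\Alg_O(\cV))$ which is computed on Hom-objects (cf. \cite[2.2.1.9]{HA}). Thus every morphism of $\Alg_O(\cV)$ factors as a locally egressive one followed by a locally ingressive one. If $e\colon X\to Z$ is locally egressive, its reflection is $\id_Z$, which says precisely that $e$ is left orthogonal to the locally ingressive morphisms of $\Alg_O(\cV)$.

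Such an $e$ is left orthogonal to every locally ingressive functor $g$ of flagged $\cV$-categories. Indeed, write $g$ as a morphism $g'$ within a fiber followed by a cartesian morphism. The latter is right orthogonal to all morphisms within fibers, and a lifting problem against $g'$ is equivalent to one in $\Alg_O(\cV)$ against a cartesian transport of $g'$.

Now let $f\colon X\to Y$ be a morphism of $\Cat(\cV)$. Factor $X\to f^{\ast}Y$ in $\Alg_{X^{\simeq}}(\cV)$ through some $Z$ as above. Then $X\to\widehat Z\to Y$ is a factorization of the required form. Its first part is left orthogonal to the locally ingressive functors of $\Cat(\cV)$, by the universal property of completion. If $f$ is essentially surjective and locally egressive, then $\widehat Z\to Y$ is an equivalence, so $f$ has this orthogonality as well.
\end{proof}

\begin{theorem}\label{Enriched}
\leavevmode
\begin{enumerate}
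\item The map $\varphi\mapsto\Loc(\varphi)$ is a bijection from the monoidal factorization systems on $\cV$ to those factorization systems on $\Cat(\cV)$ whose egressive functors are essentially surjective and stable under base-change along fully faithful functors.
\item The system $\Loc(\varphi)$ is hereditary resp. a modality if and only if $\varphi$ is.
\item Let $\Phi\ne\sharp$ be a factorization system on $\Cat(\cV)$. If $\Phi$ is a modality, or if $\Phi$ is hereditary and $\one$ is terminal, then $\Phi$ has the form $\Loc(\varphi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Clearly $\Loc(\varphi)$ has the stated properties. It determines $\varphi$, since $g$ is egressive if and only if $Sg$ is. Conversely, let $\Phi$ have the stated properties. Let $E$ be the class of those $g$ with $Sg\in\eg(\Phi)$, and let $M$ be its right orthogonal class. By Corollary \ref{WhiskerCor}, egressive functors are locally in $E$, and $E$ is stable under tensoring on either side. By the universal property of $S$, ingressive functors are locally in $M$. For any $g\colon A\to B$, factor $Sg$ as $e\colon SA\to Z$ followed by $Z\to SB$ with respect to $\Phi$. Then
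\[
A\longrightarrow Z(e0,e1)\longrightarrow B
\]
factors $g$ as a map in $E$ followed by a map in $M$. So $\varphi=(E,M)$ is a monoidal factorization system, and $\Phi=\Loc(\varphi)$ by \eqref{TwoInclusions}.

(2) Passing to Hom-objects and suspending both preserve pullbacks, hence monomorphisms. Essential surjectivity is stable under base-change. This gives both implications.

(3) Fully faithful functors are monomorphisms. By (1), it suffices to show that $\Phi=\sharp$ as soon as some egressive $f\colon X\to Y$ misses an object $y$. If $\Phi$ is a modality, base-change along $y\colon\II\to Y$ shows that $\emptyset\to\II$ is egressive. If $\one$ is terminal, then so is $\II$, and $\emptyset\to\II$ is a retract of the base-change of $f$ to the full subcategory on $y$. In both cases, $\emptyset\to\II$ and its codiagonal $S\emptyset\to\II$ are egressive. The codiagonal induces $\emptyset\to\one$ on one Hom-object, so $S\emptyset\to SP$ is egressive for every $P$ by Corollary \ref{WhiskerCor}. An ingressive functor is therefore an equivalence on objects and on Hom-objects, i.e. $\Phi=\sharp$.
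\end{proof}

\section{Unicity of Postnikov Towers}\label{PostnikovSection}

In this section, we prove Theorem \ref{MainIntro}. We have $0\Cat=\An$ and $n\Cat=\Cat((n-1)\Cat)$, and $\omega\Cat$ is the limit of these categories along the core functors. All of them are presentable and cartesian closed, and $\omega\Cat\simeq\Cat(\omega\Cat)$ (\cite{GH}, \cite{Gol}).

\begin{definition}
Every functor is \textit{$(-1)$-surjective}. For $k\ge0$, a functor is \textit{$k$-surjective} if it is essentially surjective and locally $(k-1)$-surjective. It is \textit{$\omega$-surjective} if this holds for all $k$. The \textit{Postnikov system} $P_k=\Loc^{k+1}(\sharp)$ has the $k$-surjective functors as its egressive class.
\end{definition}

The iteration makes sense: if $\varphi$ is monoidal for the cartesian product, then so is $\Loc(\varphi)$, because products are computed on objects and Hom-objects.

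\begin{theorem}\label{Finite}
The hereditary factorization systems on $n\Cat$ are, without repetition, $P_{-1},\dotsc,P_{n-2}$ and the systems $\Loc^n(\varphi)$ for $\varphi$ a hereditary factorization system on $\An$. The former are modalities, and $\Loc^n(\varphi)$ is a modality if and only if $\varphi$ is.
\end{theorem}
\begin{proof}
Every system in the list is monoidal, by Proposition \ref{Anima}(1) and the preceding observation. The case $n=0$ is tautological. If the statement holds for $n-1$, then all hereditary systems on $(n-1)\Cat$ are monoidal. By Theorem \ref{Enriched}, those on $n\Cat$ are then their images under $\Loc$ together with $\sharp=P_{-1}$, which is not such an image. The claim on modalities follows from Theorem \ref{Enriched}(2).
\end{proof}

\begin{definition}[cf. \cite{ORW}]
A collection $W$ of morphisms of positive dimensions in an $\omega$-category $X$ is \textit{coinductive} if, for each $w\colon a\to b$ in $W$, there are $w_{\pm}\colon b\to a$ and morphisms $\id_a\to w_+w$ and $ww_-\to\id_b$ that lie in $W$. We call $X$ \textit{coinductively complete} if every coinductive collection consists of invertible morphisms. These objects span the full subcategory $\omega\Cat^{\coind}$.
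\end{definition}

The second part of the following lemma is the easy half of the description of $\omega\Cat^{\coind}$ as a localization in \cite{ORW}.

\begin{lemma}\label{Coinductive}
\leavevmode
\begin{enumerate}
\item The subcategory $\omega\Cat^{\coind}$ contains $\emptyset$ and is closed under finite limits. An $\omega$-category belongs to it if and only if all of its Hom-objects do.
\item An $\omega$-surjective functor $f\colon X\to Y$ with coinductively complete source is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion holds since functors preserve coinductive collections and invertibility in a limit is detected by the projections. A coinductive collection in a Hom-object of $X$ is one in $X$. Conversely, suppose that the Hom-objects of $X$ are coinductively complete and $W$ is coinductive. Then the members of $W$ of dimension $\ge2$ are invertible, so those of dimension $1$ have left and right inverses.

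(2) The morphisms with invertible image form a coinductive collection: one first lifts an inverse, and then lifts the invertible morphisms witnessing that it is one. So $f$ reflects invertibility in all dimensions. Let $g$ be $f$ or one of the functors it induces on iterated Hom-objects. Then $g^{\simeq}$ is surjective, and the maps it induces on path anima are base-changes of the maps $(g_{u,u'})^{\simeq}$. By induction on $r$, all the $g^{\simeq}$ are $r$-connected for every $r$, hence equivalences. Thus $f$ is an equivalence on the anima of $k$-morphisms for each $k$.
\end{proof}

\begin{theorem}\label{Infinite}
Let $\cT$ be $\omega\Cat$ or $\omega\Cat^{\coind}$. The systems $P_k$, $k\ge-1$, are distinct modalities on $\cT$. In any other hereditary factorization system on $\cT$, all egressive functors are $\omega$-surjective. For $\cT=\omega\Cat^{\coind}$, the only other one is $\flat$.
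\end{theorem}
\begin{proof}
By Lemma \ref{Coinductive}(1), Theorem \ref{Enriched} applies to $\cV=\cT\subseteq\cW=\omega\Cat$, and $\Cat(\cT)\simeq\cT$. The $P_k$ are distinct because $\Loc$ is injective and misses $\sharp$. Let $\Phi$ be hereditary and different from all $P_k$. Then $\Phi=\Loc(\Phi_1)$ with $\Phi_1$ hereditary and again different from all $P_k$. Repeating this, $\Phi=\Loc^k(\Phi_k)$ for every $k$, so its egressive functors are $\omega$-surjective. The last assertion follows from Lemma \ref{Coinductive}(2).
\end{proof}

\begin{remark}
A map of anima is $k$-surjective if and only if it is $(k-1)$-connected. Hence, for either choice of $\cT$, the maps of anima that are egressive for a hereditary system on $\cT$ are the $r$-connected maps for some $-2\le r\le\infty$. No other factorization system on $\An$ has a hereditary extension to $\omega$-categories.
\end{remark}

\section{Sheaves of \texorpdfstring{$n$}{n}-Categories}\label{SheafSection}

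In this section, we prove Theorem \ref{SheavesIntro}. For a topos $\cX$, let $n\Cat(\cX)$ be the category of limit-preserving functors $\cX^{\op}\to n\Cat$. It is the full subcategory of $\Fun(\Delta^{\times n,\op},\cX)$ defined by the Segal, completeness and globularity conditions. These involve only finite limits, so a left exact localization of topoi induces, levelwise, a left exact localization of these categories. The inclusion $\cX\subseteq n\Cat(\cX)$ of constant diagrams preserves limits and colimits.

\begin{recollection}[\cite{ABFJ24}]\label{Topologies}
An \textit{extended Grothendieck topology}, or simply \textit{topology}, on $\cX$ is a class $J$ of monomorphisms with the following properties. It contains the equivalences, is stable under composition and base-change, is local on the target, and contains $v$ whenever $u,v$ are monomorphisms with $vu\in J$. The $J$-sheaves form a topos $\cX_J$, and the reflection $L_J\colon\cX\to\cX_J$ is left exact. The monomorphisms inverted by $L_J$ are exactly those in $J$. The class of all $L_J$-equivalences is the smallest one that contains $J$ and is stable under composition, base-change and colimits of arrows.
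\end{recollection}

\begin{recollection}[{\cite[Sections 1.2--1.3]{Lur}, \cite{Hau15}}]
Let $n\ge1$ and $\cY=(n-1)\Cat(\cX)$. Then $n\Cat(\cX)$ is reflective in the category of Segal objects $X$ in $\cY$ with $X_0\in\cX$. For a morphism $f\colon X\to Y$ of the latter, put
\[
(f^{\ast}Y)_k=Y_k\times_{Y_0^{\times(k+1)}}X_0^{\times(k+1)},\qquad h(f)\colon X_1\to(f^{\ast}Y)_1.
\]
We call $f$ \textit{essentially surjective} if $f_0$ is an effective epimorphism and \textit{fully faithful} if $h(f)$ is invertible. The unit $X\to\widehat X$ has both properties, and a morphism of $n\Cat(\cX)$ with both properties is invertible. For $\cX=\An$, this description agrees with the enriched one, the fibers of $X_1\to X_0\times X_0$ being the Hom-objects.
\end{recollection}

The operation $h$ takes base-changes to base-changes, and $h(gf)$ is the composite of $h(f)$ with a base-change of $h(g)$. For $0\le k\le n$, let $m_k(f)$ be the morphism of $\cX$ that $h^k(f)$ induces on objects. It sends a $k$-morphism of $X$ to its boundary together with its image in $Y$.

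For $U\in\cX$ and $A\to U\times U$ in $\cY$, define
\[
S_UA=(A\times\Delta^1)\sqcup_{A\times\partial\Delta^1}(U\sqcup U),\qquad (S_UA)_k=U\sqcup A^{\sqcup k}\sqcup U.
\]
This is an object of $n\Cat(\cX)$, and $S=S_{\ast}$ is the suspension. The formula shows that $S$ preserves pullbacks and that $S_Ug$ is a base-change of $Sg$ for each morphism $g$ over $U\times U$.

For a modality $\Phi$ on $n\Cat(\cX)$, $n\ge0$, let $J(\Phi)$ be the class of egressive monomorphisms of $\cX$. It is a topology. Indeed, it is local because a morphism is the colimit of its base-changes to the \v Cech nerve of a cover, and the last axiom follows from right cancellation, since $u$ is a base-change of $vu$.

\begin{lemma}\label{Localize}
Let $J$ be a topology. Restriction is a bijection from the modalities $\Phi$ on $n\Cat(\cX)$ with $J\subseteq J(\Phi)$ to the modalities on $n\Cat(\cX_J)$. For such $\Phi$, a functor $f$ is egressive if and only if $L_Jf$ is. Moreover, $J=J(\Phi)$ if and only if the topology of the restriction consists of equivalences.
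\end{lemma}
\begin{proof}
Write $L=L_J$ and assume $J\subseteq J(\Phi)$. By Recollection \ref{Topologies}, every $L$-equivalence $u$ of $\cX$ is egressive. So is $u\times\theta$, where $\theta$ is the constant sheaf on the $n$-category corepresenting a given multisimplicial level. Hence an ingressive functor is levelwise right orthogonal to the $L$-equivalences of $\cX$. It follows that all $L$-equivalences of $n\Cat(\cX)$ are egressive.

A functor $f\colon X\to Y$ is the composite of the $L$-equivalence $X\to Y\times_{LY}LX$ and a base-change of $Lf$. So $f$ is egressive if $Lf$ is, and the converse holds by right cancellation. The source of an ingressive functor with $L$-local target is $L$-local. Thus $\Phi$ restricts to a modality on $n\Cat(\cX_J)$, which determines it.

Conversely, given a modality on $n\Cat(\cX_J)$, factor $Lf$ as $LX\to Z\to LY$. Then $X\to Y\times_{LY}Z\to Y$ factors $f$ as a functor that $L$ makes egressive, followed by a base-change of an ingressive functor of $n\Cat(\cX_J)$. These two classes are orthogonal by adjunction, and the first is stable under base-change. This gives the required extension. The last claim holds because $L$ and the inclusion of $\cX_J$ preserve monomorphisms, and $L$ inverts exactly those in $J$.
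\end{proof}

\begin{proposition}\label{InternalLoc}
Let $n\ge1$. For each modality $\mu$ on $\cY$, there is a modality $\Loc(\mu)$ on $n\Cat(\cX)$ in which $f$ is egressive if and only if $f$ is essentially surjective and $h(f)\in\eg(\mu)$, and ingressive if and only if $h(f)\in\ing(\mu)$. This defines a bijection onto the modalities $\Phi$ for which $J(\Phi)$ consists of equivalences.
\end{proposition}
\begin{proof}
\textit{Existence.} Given $f\colon X\to Y$, factor $X\to f^{\ast}Y$ levelwise with respect to $\mu$, through a simplicial object $Z$. Then $Z_0=X_0$, and $Z$ is a Segal object because both classes of $\mu$ are stable under fiber products over $X_0$. Write the resulting factorization $X\to\widehat Z\to Y$ as $me$. The functor $e$ lies in the proposed egressive class. The map $h(m)$ becomes $Z_1\to(f^{\ast}Y)_1$ after base-change along the effective epimorphism $X_0^{\times2}\to\widehat Z_0^{\times2}$. This base-change is conservative and preserves $\mu$-factorizations, so $h(m)$ is ingressive.

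Let $g\colon U\to V$ be such that $h(g)$ is ingressive. Then $U\to g^{\ast}V$ is levelwise ingressive, and $g^{\ast}V\to V$ is right orthogonal to every map that is invertible in level $0$. So $X\to Z$ is left orthogonal to $g$, and hence so is $e$. If $f$ lies in the proposed egressive class, then $m$ is fully faithful and essentially surjective, so $f\simeq e$. This proves orthogonality, and stability under base-change is clear. Since $h(Sg)=\id_{\ast}\sqcup g\sqcup\id_{\ast}$, the modality $\Loc(\mu)$ determines $\mu$. Its topology evidently consists of equivalences.

\textit{Surjectivity.} Suppose that $J(\Phi)$ consists of equivalences, and let $f\colon X\to Y$ be egressive. Let $Y'\subseteq Y$ be the full subobject on the image of $f_0$. Then $X\to Y'$ is a base-change of $f$, so $Y'\to Y$ is egressive by right cancellation. Its base-change $Y'_0\to Y_0$ lies in $J(\Phi)$. Hence $f$ is essentially surjective.

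We claim that $Sh(f)$ is a base-change of a cobase-change of $f$. For $\cX=\An$, apply Lemma \ref{Whisker} to $X$ and $Y$, with $P=Q=\ast$ and both index anima equal to $X_0$. The colimits appearing there are $X_1$ and $(f^{\ast}Y)_1$, which proves the claim. The two squares involved are functorial in $f$, so the claim holds pointwise in presheaf topoi. In general, write $\cX$ as a left exact localization of a presheaf topos and localize the two squares.

Let $E$ be the class of those $g$ in $\cY$ with $Sg$ egressive, and let $M$ be its right orthogonal class. Both are stable under base-change, and we have shown that $h$ sends egressive functors to $E$. It sends an ingressive functor $m\colon U\to V$ to $M$. Indeed, a lifting problem of $g\in E$ against $h(m)$ exhibits $g$ as a morphism over $U_0\times U_0$, and is then equivalent to a lifting problem of the egressive functor $S_{U_0}g$ against $m$. For arbitrary $g$, a $\Phi$-factorization of $Sg$ thus yields an $(E,M)$-factorization of $h(Sg)$, and by base-change one of $g$. So $\mu=(E,M)$ is a modality, and $\Phi=\Loc(\mu)$ by \eqref{TwoInclusions}.
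\end{proof}

\begin{theorem}\label{Sheaves}
The modalities on $n\Cat(\cX)$ are in bijection with the tuples $(J_0,\dotsc,J_{n-1},\mu)$ of topologies $J_k$ and a modality $\mu$ on $\cX$ such that $J_0\subseteq\dotsb\subseteq J_{n-1}\subseteq\eg(\mu)$. A functor $f$ is egressive if and only if $L_{J_k}m_k(f)$ is an effective epimorphism for all $k<n$ and $m_n(f)\in\eg(\mu)$.
\end{theorem}
\begin{proof}
We induct on $n$, proving in addition that $J(\Phi)=J_0$ if $n\ge1$. There is nothing to show for $n=0$. Fix a topology $J_0$. By Lemma \ref{Localize} and Proposition \ref{InternalLoc}, the modalities $\Phi$ with $J(\Phi)=J_0$ correspond to the modalities on $(n-1)\Cat(\cX_{J_0})$. By Lemma \ref{Localize} again, these correspond to the modalities $\Psi$ on $(n-1)\Cat(\cX)$ with $J_0\subseteq J(\Psi)$. Since $L_{J_0}$ commutes with $h$, a functor $f$ is $\Phi$-egressive if and only if $L_{J_0}f_0$ is an effective epimorphism and $h(f)$ is $\Psi$-egressive. Now apply the inductive hypothesis to $\Psi$.
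\end{proof}

\begin{example}
The topos $\An$ has two topologies, and we recover the list of modalities in Theorem \ref{Finite}. The topos $\Fun([1],\An)$ has four. The resulting modalities on $\Fun([1],n\Cat)$ allow different Postnikov levels at the source and the target, in the spirit of \cite[Example 4.11]{Gei}.
\end{example}

\section{\texorpdfstring{$n$}{n}-uple Categories}\label{UpleSection}

In this section, we prove Theorem \ref{UpleIntro}(1). An \textit{$n$-uple Segal anima} is a presheaf on $\Delta^{\times n}$ that is Segal in each direction. As in \cite{Gei}, it is an \textit{$n$-uple category} if it is also complete in each direction. Besides a cubical version of whiskers, we need some control over completion, which in general can create new cells.

\begin{notation}
For $k\in\Delta^{\times n}$, let $\DD^k$ be the representable presheaf and $c(k)$ the number of indices $i$ with $k_i=0$. Let $\Delta^r_i$ be the representable with $[r]$ in direction $i$ and $[0]$ elsewhere, and put $\DD=\DD^{(1,\dotsc,1)}$. For $\ep\in\{0,1\}^n$, the boundary $\partial\DD^{\ep}$ is the union of the proper faces of the cube $\DD^{\ep}$. It is built from $\emptyset$ by attaching finitely many cubes of lower dimension along their boundaries.

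For $\alpha\colon\partial\DD^{\ep}\to X$, let $X(\alpha)$ be the anima of \textit{fillers}, i.e. extensions to $\DD^{\ep}$. A map $f\colon X\to Y$ has a property \textit{on $\ep$-cells} if all the maps $f_{\alpha}\colon X(\alpha)\to Y(f\alpha)$ have it. For $\ep=(1,\dotsc,1)$, we speak of \textit{top cells}. The $f_{\alpha}$ are the fibers over $\Map(\partial\DD^{\ep},X)$ of
\[
m_{\ep}(f)\colon X_{\ep}\to Y_{\ep}\times_{\Map(\partial\DD^{\ep},Y)}\Map(\partial\DD^{\ep},X).
\]
For an anima $A$, put $S_{\ep}A=(A\times\DD^{\ep})\sqcup_{A\times\partial\DD^{\ep}}\partial\DD^{\ep}$. Maps $S_{\ep}A\to X$ extending $\alpha$ correspond to maps $A\to X(\alpha)$. In each direction, $S_{\ep}A$ is either constant or levelwise a disjoint union of copies of $[1]$ and $SA$, so it is an $n$-uple category. The functor $S_{\ep}$ preserves pullbacks. We write $S_{\mathrm{top}}=S_{(1,\dotsc,1)}$.
\end{notation}

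\begin{lemma}\label{Whitehead}
A functor $f\colon X\to Y$ of $n$-uple categories that is surjective on $\ep$-cells for all $\ep$ and invertible on top cells is an equivalence.
\end{lemma}
\begin{proof}
Let $\ep_i=0$, and let $\ep^+$ arise by changing this entry to $1$. Replacing $\partial\DD^{\ep}\subseteq\DD^{\ep}$ by its product with $\Delta_i^{\bullet}$ in the definition of $m_{\ep}(f)$ gives a functor of complete Segal anima. This functor is $m_{\ep}(f)$ on objects, and it is fully faithful if $m_{\ep^+}(f)$ is invertible. By descending induction, every $m_{\ep}(f)$ is invertible. Attaching cells, every $f_{\ep}$ is invertible, and the Segal conditions finish the proof.
\end{proof}

Recall from \cite[Section 14]{Rez} that the completion $W\to\widehat W$ of a Segal anima is fully faithful and essentially surjective. Thus $W_0\to\widehat W_0$ is surjective, and its diagonal is the degeneracy $W_0\to W_{\eq}$ into the anima of invertible morphisms. Here $W_{\eq}\subseteq W_1$ can be written as $W_3\times_{W_1\times W_1}(W_0\times W_0)$. For $r\ge0$, call $W$ \textit{$r$-complete} if $W_0\to\widehat W_0$ is $r$-connected, or equivalently if $W_0\to W_{\eq}$ is $(r-1)$-connected.

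\begin{definition}
An $n$-uple Segal anima $Z$ is \textit{almost complete} if, for all $k$ and $i$ with $k_i=0$, the Segal anima obtained from $Z_k$ by varying the $i$-th entry is $(c(k)-1)$-complete.
\end{definition}

\begin{lemma}\label{Completion}
Let $Z$ be almost complete. Then its reflection $Z\to\widehat Z$ into $n$-uple categories is surjective on $\ep$-cells for all $\ep$ and invertible on top cells.
\end{lemma}
\begin{proof}
First, completion of Segal anima preserves products, as well as pullbacks $A\times_CB$ with $C$ $0$-complete. Indeed, $A\times_CB\to\widehat A\times_{\widehat C}\widehat B$ is fully faithful with complete target. Its fibers on objects are fiber products of two non-empty anima over a connected one, hence non-empty.

Fix $i$ and let $u\colon Z\to Z'$ be the levelwise completion in direction $i$. All the Segal anima being completed are $0$-complete. So $Z'$ is Segal in every direction $j\ne i$, and $(-)_{\eq}$ in direction $j$ commutes with the completion. In particular, $Z'$ is complete in direction $j$ if $Z$ is.

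If $k_i=0$, then $u_k$ is $(c(k)-1)$-connected by assumption. If $k_i>0$, full faithfulness makes $u_k$ a base-change of a power of $u_l$, where $l$ is $k$ with $i$-th entry $0$, so $u_k$ is $c(k)$-connected. In all cases, $u_k$ is both $0$-connected and $(c(k)-1)$-connected.

We check that $Z'$ is almost complete. Let $j\ne i$ and $k_j=0$, and let $k^+$ be $k$ with $j$-th entry $1$. Consider the square
\[
\begin{array}{ccc}
Z_k&\longrightarrow&Z_{k,\eq}\\
\downarrow&&\downarrow\\
Z'_k&\longrightarrow&Z'_{k,\eq}
\end{array}
\]
of degeneracies in direction $j$. The right map is surjective, being a level of a completion. It is also a restriction of the $\pi_0$-bijection $u_{k^+}$ to unions of components. It is therefore a base-change of $u_{k^+}$, hence $(c(k)-2)$-connected. The same connectivity holds for the top and left maps, and so for the bottom map by right cancellation.

Next, $m_{\ep}(u)$ is $(c(\ep)-1)$-connected, and in particular surjective, by induction on the dimension of $\ep$. Indeed, $\Map(\partial\DD^{\ep},u)$ is a finite composite of base-changes of maps $m_{\delta}(u)$ with $c(\delta)>c(\ep)$, so it is $c(\ep)$-connected. Now $u_{\ep}$ is $m_{\ep}(u)$ followed by a base-change of this map, and $v$ is $r$-connected whenever $wv$ is $r$-connected and $w$ is $(r+1)$-connected.

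Finally, write $\DD=\Delta_i^1\times K$. The anima of top fillers in $Z$ are the fibers of the maps that $\Map(\Delta_i^{\bullet}\times K,Z)\to\Map(\Delta_i^{\bullet}\times\partial K,Z)$ induces on Hom-anima. The map $u$ is fully faithful on both of these Segal anima, since fully faithful functors are stable under limits. So $u$ is invertible on top cells.

Carrying this out for $i=1,\dotsc,n$ in turn produces the reflection $\widehat Z$ and proves the lemma.
\end{proof}

Let $\Theta\subseteq\Delta^{\times n}$ be the full subcategory on those $k$ with $c(k)\ge1$. Let $R$ denote restriction of presheaves to $\Theta$, followed by right Kan extension.

\begin{lemma}\label{Coskeleton}
Let $X$ be an $n$-uple Segal anima. Then so is $RX$. If $c(k)=0$, each fiber of $X_k\to(RX)_k$ is naturally a finite product of anima $X(\alpha)$ of top fillers.
\end{lemma}
\begin{proof}
Let $c(k)=0$. By a face of $\DD^k$, we mean a subpresheaf obtained by fixing a vertex in each of a non-empty set of directions. Faces are represented by objects of $\Theta$. Their union $B^k$ is their colimit, as each of its cells lies in a smallest face, and it agrees with $\DD^k$ on $\Theta$. Hence $(RX)_k=\Map(B^k,X)$. In particular, $B^{(1,\dotsc,1)}=\partial\DD$.

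Cut $[k_i]$ at an inner vertex, obtaining $I=\DD^{k'}\cup_{\DD^l}\DD^{k''}\subseteq\DD^k$ with $l\in\Theta$. For each face $F$, the inclusion $F\cap I\subseteq F$ is an equality or an inclusion of the same kind, so it is inverted by $\Map(-,X)$. Passing to the colimit over $F$, the same holds for $B^{k'}\cup_{\DD^l}B^{k''}\subseteq B^k$. This is the Segal condition for $RX$. Since $X_l=(RX)_l$, each fiber of $X\to RX$ at $k$ is the product of fibers at $k'$ and $k''$. Iterating gives the last claim.
\end{proof}

\begin{proposition}\label{TopExists}
Let $\varphi$ be a factorization system on $\An$ whose egressive maps are bijective on $\pi_0$. Then there is a hereditary factorization system $\Top(\varphi)$ on $n\Cat^{\uple}$ with the following classes:
\begin{itemize}
\item The egressive functors are those that are surjective on $\ep$-cells for all $\ep$ and egressive on top cells.
\item The ingressive functors are those that are ingressive on top cells.
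\end{itemize}
It determines $\varphi$, and it is a modality if and only if $\varphi$ is.
\end{proposition}
\begin{proof}
Let $f\colon X\to Y$ be a functor. Presheaves over $RX$ are presheaves on the category of elements of $RX$, so they carry a pointwise factorization system induced by $\varphi$. Use it to factor
\[
X\longrightarrow Z\longrightarrow Y\times_{RY}RX
\]
over $RX$. Then $Z$ agrees with $X$ on $\Theta$, and $X(\alpha)\to Z(\alpha)\to Y(f\alpha)$ is the $\varphi$-factorization for each $\alpha\colon\partial\DD\to X$. By Proposition \ref{Anima}(1), $\varphi$-factorizations commute with finite products. So $Z$ is an $n$-uple Segal anima by Lemma \ref{Coskeleton}.

We claim that $Z$ is almost complete. Let $k_i=0$. If $c(k)\ge2$, the Segal anima in question is that of $X$, hence complete. If $c(k)=1$, it receives a functor from that of $X$, which is the identity on objects. On Hom-anima, this functor is fiberwise bijective on $\pi_0$ over the remaining boundary data, hence bijective on $\pi_0$. So every invertible morphism comes from an invertible morphism for $X$ and is thus homotopic to a degenerate one. This is $0$-completeness.

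Write $X\to\widehat Z\to Y$ as $me$. By Lemma \ref{Completion}, $e$ lies in the proposed egressive class. In particular, every map $\partial\DD^{\ep}\to\widehat Z$ lifts to $X$. The same lemma then shows that $m$ is ingressive on top cells.

Let $g\colon U\to V$ be ingressive on top cells and factor it as $U\to V\times_{RV}RU\to V$. The second map is right orthogonal to $X\to Z$, which is invertible on $\Theta$. The first map is pointwise ingressive over $RU$ by Lemma \ref{Coskeleton}. In a lifting problem against it, the map $Z\to RU$ factors through $RZ=RX$. After base-change along $RX\to RU$, the problem has a unique solution by pointwise orthogonality. Thus $X\to Z$ is left orthogonal to $g$, and hence so is $e$. If $f$ lies in the proposed egressive class, then $m$ satisfies the hypotheses of Lemma \ref{Whitehead}, again because boundaries lift to $X$. So $f\simeq e$, and we have a factorization system.

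A map $g$ of anima is egressive if and only if $S_{\mathrm{top}}g$ is. The remaining claims follow, since $\varphi$ is hereditary by Proposition \ref{Anima}(2), and both $S_{\mathrm{top}}$ and the formation of fillers preserve pullbacks.
\end{proof}

We turn to the converse, beginning with cubical whiskers.

\begin{lemma}\label{CubicalWhisker}
Fix $\ep\in\{0,1\}^n$. There is an endofunctor $W$ of the category of $n$-uple categories $X$ with a map $\alpha\colon\partial\DD^{\ep}\to X$ such that:
\begin{enumerate}
\item It preserves the egressive functors of any hereditary factorization system on $n\Cat^{\uple}$.
\item There is a natural equivalence $(WX)(\alpha)\simeq X(\alpha)$.
\item There is a natural map $WX\to\DD^{\ep}$ under $\partial\DD^{\ep}$ whose base-change to $\partial\DD^{\ep}$ is invertible.
\end{enumerate}
The resulting map $S_{\ep}(X(\alpha))\to WX$ is a monomorphism, and is invertible for top cells.
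\end{lemma}
\begin{proof}
For functors of categories $A\to C\leftarrow B$, consider the double mapping cylinder
\[
(A\times[1])\sqcup_{A\times\{1\}}C\sqcup_{B\times\{0\}}(B\times[1])\longrightarrow C\times[2].
\]
Its fibers over $[2]$ are $A,C,B$, and the displayed functor is invertible on Hom-anima between objects of different fibers. This follows from the description of (co)cartesian fibrations over $[1]$ as mapping cylinders \cite{GHN}, applied twice. In particular, the construction preserves pullbacks.

Let $\ep_i=1$ and write $\DD^{\ep}=\Delta_i^1\times K$. Regard an $n$-uple category as a diagram of categories in direction $i$, indexed by the other directions. The two faces $\alpha_0,\alpha_1\colon K\to X$ then have a levelwise double mapping cylinder $X^w\to\Delta^2_i$. The Segal and completeness conditions in the other directions can be expressed by iterated pullbacks. So $X^w$ is an $n$-uple category, and it is the corresponding colimit in $n\Cat^{\uple}$. Let $W_iX$ be its base-change along the long edge $\Delta^1_i\subseteq\Delta_i^2$. For a functor $f$ under $\partial\DD^{\ep}$, the functor $f^w$ is a cobase-change of $f$, and $W_if$ is a base-change of $f^w$ along a monomorphism. So $W_i$ satisfies (1).

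At a level $l$ of the other directions, $W_iX$ has the set of objects $\{0,1\}\times K_l$. Apart from identities, its only morphisms go from $(0,\tau)$ to $(1,\tau')$, and they form the anima $X_l(\alpha_0\tau,\alpha_1\tau')$. It follows that $W_i(\partial\DD^{\ep})=\partial\DD^{\ep}$, which provides $\alpha\colon\partial\DD^{\ep}\to W_iX$. It also follows, for $K'\subseteq K$, that the extensions of $\alpha$ from $\partial\Delta^1_i\times K'$ to $\Delta_i^1\times K'$ form the same anima for $W_iX$ and for $X$, namely the limit of the $X_l(\alpha_0\tau,\alpha_1\tau)$ over the cells $\tau$ of $K'$. Taking $K'=K$ and $K'=\partial K$ shows that $W_i$ satisfies (2).

For $\ep_j=1$, call $X$ \textit{$j$-reduced} if it comes with a map to $\Delta^1_j$ under $\partial\DD^{\ep}$ whose fibers are identified by $\alpha$ with the two corresponding faces of $\DD^{\ep}$. By construction, $W_iX$ is $i$-reduced. If $X$ is $j$-reduced with $j\ne i$, then so is $W_iX$. Indeed, the fibers of $W_iX\to X\to\Delta^1_j$ arise by applying the same construction to those two faces, and it leaves them unchanged. The composite $W$ of the $W_i$ for all $i$ with $\ep_i=1$ therefore satisfies (1)--(3).

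For $\delta\le\ep$, the only $\delta$-cell of $\DD^{\ep}$ outside the boundary is the identity. So $S_{\ep}(X(\alpha))\to WX$ is invertible at all levels $\delta\le\ep$. By the Segal conditions, it identifies the source with the part of $WX$ that is degenerate in all directions $i$ with $\ep_i=0$. This part is a subobject by completeness, and is all of $WX$ for top cells.
\end{proof}

\begin{proposition}\label{CubicalRestriction}
Let $f\colon X\to Y$ be egressive for a hereditary factorization system on $n\Cat^{\uple}$. Then:
\begin{enumerate}
\item The functor $S_{\mathrm{top}}f_{\alpha}$ is egressive for every $\alpha\colon\partial\DD\to X$.
\item If $f$ is not surjective on $\ep$-cells, then $\partial\DD^{\delta}\to\DD^{\delta}$ is egressive for every $\delta\ge\ep$ in $\{0,1\}^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Claim (1) is immediate from Lemma \ref{CubicalWhisker}. For (2), let $C\subseteq Y(f\alpha)$ be a component missed by $f_{\alpha}$. Base-change $Wf$ along the monomorphism $S_{\ep}C\to WY$. Every cell of $\DD^{\ep}$ outside the boundary restricts to the identity cell, so the source of this base-change has no cells over the complement of the boundary. It is therefore $\partial\DD^{\ep}$. Hence $\partial\DD^{\ep}\to S_{\ep}C$ is egressive, and so is its retract $\partial\DD^{\ep}\to\DD^{\ep}$.

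The codiagonal $S_{\ep}(S^0)\to\DD^{\ep}$ is then egressive too. Let $\ep^+$ arise from $\ep$ by changing an entry $\ep_i=0$ to $1$. Since $S_{\ep}(S^0)$ is constant in direction $i$, no $\ep^+$-cell joins its two non-degenerate $\ep$-cells, whereas a degenerate one joins their images. So the codiagonal is not surjective on $\ep^+$-cells, and we conclude by induction.
\end{proof}

A functor $f$ of $n$-uple categories is \textit{fully faithful} if it is invertible on $\ep$-cells for all $\ep\ne0$. By \cite[Definition 3.9, Corollary 3.15, Proposition 3.18]{Gei}, such an $f$ is a base-change of $Tf^{\simeq}$, where $T$ is right adjoint to evaluation at $(0,\dotsc,0)$, and $f^{\simeq}$ is a monomorphism. So $f$ is right orthogonal to the essentially surjective functors. Factoring through the full subobject on the essential image, we see that (essentially surjective, fully faithful) is a modality.

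\begin{theorem}\label{Uple}
Let $n\ge2$. The hereditary factorization systems on $n\Cat^{\uple}$ are, without repetition, $\sharp$, (essentially surjective, fully faithful) and the systems $\Top(\varphi)$ of Proposition \ref{TopExists}.
\end{theorem}
\begin{proof}
The functors $\emptyset\to\ast$ and $\partial\DD\to\DD$ distinguish the three cases. Let $\Phi$ be hereditary. Let $E$ be the class of maps $g$ of anima with $S_{\mathrm{top}}g$ egressive, and let $M$ be its right orthogonal class. On top cells, egressive functors lie in $E$ by Proposition \ref{CubicalRestriction}(1), and ingressive functors lie in $M$ by the universal property of $S_{\mathrm{top}}$. Factoring $S_{\mathrm{top}}g$ and passing to fillers shows that $\varphi=(E,M)$ is a factorization system. It is hereditary, so Proposition \ref{Anima}(3) leaves two cases.

\textit{Case 1: all maps in $E$ are bijective on $\pi_0$.} Then $\partial\DD\to\DD$ is not egressive. By Proposition \ref{CubicalRestriction}(2), egressive functors are surjective on $\ep$-cells for all $\ep$. Hence $\Phi=\Top(\varphi)$ by \eqref{TwoInclusions}.

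\textit{Case 2: all maps in $M$ are monomorphisms.} Define a strict $n$-category $Q$ with two objects $x,y$ as follows. For $1\le j\le n$, its $j$-morphisms $u\to v$ are the triples $(u,v,t)$, where $u,v$ are parallel $(j-1)$-morphisms, $t\in\{0,1\}$, and $t=1$ unless $u=v$. Identities have label $t=0$, and every composition takes the maximum of the labels. The axioms hold by induction, since a morphism is determined by its boundary and its label. Only identities are invertible, so $Q$ is gaunt and defines an $n$-category \cite{BSP}. We regard it as an $n$-uple category with its $1$-morphisms in direction $1$.

Factor $Q\to\ast$ as an egressive functor $e\colon Q\to Z$ followed by an ingressive one. All anima of top fillers in $Z$ are empty or contractible. The functor $e$ factors through the maximal sub-$n$-category of $Z$ (see \cite{Hau18}), whose anima of $n$-morphisms with given source and target are among these. So parallel $n$-morphisms of $Q$ have equivalent images. Assume the same for parallel $(j+1)$-morphisms, and let $u,v$ be parallel $j$-morphisms. Choose $w\colon u\to v$ and $w'\colon v\to u$. The composites $w'w$ and $ww'$ are parallel to identities, so $e(w)$ is invertible and $e(u)\simeq e(v)$. By descending induction, $e(x)\simeq e(y)$ in $Z^{\simeq}$.

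Thus $Z$ has a morphism from $e(x)$ to $e(y)$ in direction $2$, while $Q$ has none from $x$ to $y$. So $e$ is not surjective on $(0,1,0,\dotsc,0)$-cells. Permuting the directions of $Q$ gives the same conclusion for each unit vector. By Proposition \ref{CubicalRestriction}(2), $\partial\DD^{\ep}\to\DD^{\ep}$ is egressive for all $\ep\ne0$, so ingressive functors are fully faithful. If all egressive functors are essentially surjective, \eqref{TwoInclusions} identifies $\Phi$ with (essentially surjective, fully faithful). Otherwise, the same proposition shows that $\emptyset\to\ast$ is egressive as well, and $\Phi=\sharp$.
\end{proof}

\begin{remark}
For $n\ge2$, the faithful functors of \cite[Section 3]{Gei} are thus not the ingressive class of any hereditary factorization system, unlike for $n=1$. Indeed, $\partial\DD\to\DD$ is faithful and not fully faithful, while $S_{\mathrm{top}}(S^0)\to\DD$ is ingressive for every $\Top(\varphi)$ and not faithful.
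\end{remark}

\section{Categories with a Factorization System}\label{FactSection}

In this section, we prove Theorem \ref{UpleIntro}(2). Let $\Fact$ be the category of small categories $X$ equipped with a factorization system $(X_{\eg},X_{\ing})$, and functors preserving both classes. Its limits are computed in $\Cat$. The functors $(-)^{\sharp},(-)^{\flat}\colon\Cat\to\Fact$ have both adjoints and agree on anima \cite[Section 2]{Gei}. We use the following criterion from \cite[Proposition 2.15]{Jur}, where it is credited to Barkan--Steinebrunner: two wide subcategories of $X$ form a factorization system if and only if composition is an equivalence
\begin{equation}\label{Criterion}
\Ar(X_{\eg})^{\simeq}\times_{X^{\simeq}}\Ar(X_{\ing})^{\simeq}\longrightarrow\Ar(X)^{\simeq}.
\end{equation}

Fix a hereditary factorization system on $\Fact$. To keep the two levels apart, we denote its egressive class by $\cE$. The new phenomenon is that a whisker now creates objects, namely the images of its composites.

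\begin{lemma}\label{Slice}
Let $f\colon X\to Y$ lie in $\cE$ and let $x\in X$. Then the induced functors
\[
((X_{\eg})_{x/})^{\sharp}\to((Y_{\eg})_{fx/})^{\sharp}\qquad\text{and}\qquad((X_{\ing})_{/x})^{\flat}\to((Y_{\ing})_{/fx})^{\flat}
\]
lie in $\cE$.
\end{lemma}
\begin{proof}
By duality, we only treat the first. Let $t\colon U=(X_{\eg})_{x/}\to X$ be the projection and let $C_X=(U\times[1])\sqcup_{U\times\{1\}}X$ be its mapping cylinder. Call a morphism of $C_X$ egressive resp. ingressive if its image in $X\times[1]^{\flat}$ is. The criterion \eqref{Criterion} is clear for morphisms within $U$ or within $X$. For morphisms from $U$ to $X$, it follows from the criterion for $X$, because $U\to X_{\eg}$ is a left fibration. So $C_X$ is an object of $\Fact$, with fiber $U^{\sharp}$ over $0$.

A morphism $C_X\to D$ in $\Fact$ consists of a morphism $F\colon X\to D$, a functor $G\colon U\to D_{\eg}$ and a pointwise ingressive transformation $G\Rightarrow Ft$. Let $D'$ be the category of ingressive morphisms of $D$ and pointwise egressive transformations. The last two data amount to a lift of $Ft\colon U\to D_{\eg}$ through the target functor $D'\to D_{\eg}$. This functor is a left fibration \cite[Proposition 3.1, Lemma 3.4]{Jur}, and $U$ has an initial object. So a lift is the same as an ingressive morphism with target $Fx$. This proves $C_X\simeq X\sqcup_{\{1\}}[1]^{\flat}$ in $\Fact$.

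Hence $C_X\to C_Y$ is a cobase-change of $f$. Its base-change along the inclusion of the fiber over $0$ is the functor in question.
\end{proof}

\begin{theorem}\label{FactTheorem}
The only hereditary factorization systems on $\Fact$ are $\sharp$ and $\flat$.
\end{theorem}
\begin{proof}
Let $\cE^{\sharp}$ resp. $\cE^{\flat}$ be the class of functors $g$ of categories with $g^{\sharp}\in\cE$ resp. $g^{\flat}\in\cE$. Both classes satisfy the hypotheses of Corollary \ref{WhiskerCor}.

Suppose first that some functor in $\cE$ misses a component of the anima of objects of its target. Restricting to that component and passing to a retract, we find that $\emptyset\to\ast$ lies in $\cE$, as does its codiagonal. By Corollary \ref{WhiskerCor}, $\ast\sqcup\ast\to[1]$ lies in $\cE^{\sharp}$ and in $\cE^{\flat}$. A functor right orthogonal to $\cE$ is then invertible on objects, on egressive morphisms and on ingressive morphisms. It is an equivalence by \eqref{Criterion}, so the system is $\sharp$.

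Now suppose that all functors in $\cE$ are essentially surjective. Let $g\in\cE^{\sharp}$ and let $v\colon A\to B$ be one of the maps it induces on Hom-anima. Then $Sv\in\cE^{\sharp}$ by Corollary \ref{WhiskerCor}, so $(SA)_{0/}\to(SB)_{0/}$ lies in $\cE^{\sharp}$ by Lemma \ref{Slice}. Restricting over the object $1$ gives $v\in\cE$. In particular, the maps of anima in $\cE$ are surjective and stable under passing to path anima, hence are equivalences. Therefore every $g\in\cE^{\sharp}$ is fully faithful, and thus an equivalence. Dually, $\cE^{\flat}$ consists of equivalences.

Finally, let $f\colon X\to Y$ lie in $\cE$. By Lemma \ref{Slice}, $X_{\eg}\to Y_{\eg}$ is a left fibration and $X_{\ing}\to Y_{\ing}$ is a right fibration. Both are conservative, hence so is $f$. The base-change of $f$ along the monomorphism $Y^{\simeq}\to Y$ is thus $f^{\simeq}$, which lies in $\cE$ and is therefore invertible. So the two fibrations have contractible fibers, and $f$ is an equivalence by \eqref{Criterion}. The system is $\flat$.
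\end{proof}

\end{document}
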